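\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sub}{\subseteq}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Polish groups of automorphisms]{Which Polish groups occur in the automorphism groups of non-Archimedean groups?}
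\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nies and Schlicht proved that if a non-Archimedean Polish group $G$ has an invariant countable basis of open subgroups, then $\Aut(G)$ is again a non-Archimedean Polish group. We determine exactly what remains true without such a basis. Whenever $\Aut(G)$ has a Polish topology for which it acts continuously on $G$, it is \emph{almost non-Archimedean}, an intrinsic property introduced here. Conversely, for every almost non-Archimedean Polish group $A$ there is a procountable group $G$ with $\Aut(G)=\Inn(G)\rtimes A$. This characterises the closed subgroups of the Polish groups $\Aut(G)$, and a refinement characterises the corresponding groups $\Out(G)$. It follows that $\Aut(G)$ has topological dimension at most one, that this bound is attained, and that $\Out(G)$ can be a nontrivial Polish group without proper open subgroups. On the other hand, some zero-dimensional Polish group embeds into none of the groups $\Aut(G)$.
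\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Polish group is \emph{non-Archimedean (nA)} if its open subgroups form a neighbourhood basis at the identity, and \emph{procountable} if its open normal subgroups do. Up to isomorphism, the nA groups are the closed subgroups of the symmetric group $S_\infty$. We write $\Aut(G)$ for the group of topological automorphisms of $G$, and $\Out(G)$ for $\Aut(G)/\Inn(G)$. A group topology on $\Aut(G)$ is \emph{admissible} if it makes the action $\Aut(G)\times G\to G$ continuous. There is at most one admissible Polish topology. If there is one, we say that \emph{$\Aut(G)$ is Polish}.

Nies and Schlicht \cite[Th.\ 1.2 and 2.1]{NS} considered nA groups $G$ with an \emph{invariant countable basis}: a countable neighbourhood basis at $1$ that consists of open subgroups and is permuted by $\Aut(G)$. They showed that $\Aut(G)$ is then Polish and nA. Indeed, it is the normaliser modulo the centraliser of a copy of $G$ in $S_\infty$. We ask what $\Aut(G)$ can be when the hypothesis on the basis is dropped. The answer comes in three parts.

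\begin{enumerate}
\item[(A)] We introduce the class of almost nA groups, and show that it contains $\Aut(G)$ for \emph{every} nA group $G$ such that $\Aut(G)$ is Polish.
\item[(B)] We show that this is optimal: each almost nA group is a closed complement of $\Inn(G)$ in some Polish $\Aut(G)$. This is the main result.
\item[(C)] We use the resulting characterisation to find out how far $\Aut(G)$ and $\Out(G)$ can be from being nA.
\end{enumerate}

The problem of topologising $\Aut(G)$ as a Polish group is posed in \cite[Question~6.1]{Blog}. Gheysens \cite{Gheysens} obtained a Polish topology when $G$ is locally Roelcke precompact; if such a $G$ is nA, it has an invariant countable basis \cite{NS}. Nies and Paolini \cite{NP} showed that $\Out(G)$ is totally disconnected and locally compact for oligomorphic $G$. The earlier result closest to (B) is due to Paolini and Rabideau \cite{PR}: the Hausdorff groups of the form $\Out(G)$ with $G$ countable and discrete are exactly the nA groups. In each of these results, a nA group $G$ has a nA automorphism group.

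We now state the results. Neighbourhoods are not required to be open, and isomorphisms of topological groups are topological.

\subsection*{(A) What remains without an invariant basis?}

\begin{definition}\label{def:main}
Let $A$ be a Polish group and $W$ a neighbourhood of $1$. A set $C\sub A$ is \emph{$W$-clopen} if each $x\in A$ has a neighbourhood $O_x$ such that
\[ wx\in C \iff wy\in C\qquad\text{for all } y\in O_x \text{ and all } w\in W.\]
We say that $A$ is \emph{almost non-Archimedean} if it has a basis of neighbourhoods $W$ of $1$ such that $W$ is an intersection of $W$-clopen sets.
\end{definition}

Thus $C$ is $W$-clopen if the part of $Cx^{-1}$ that is visible in the window $W$ is a locally constant function of $x$. A union of left cosets of an open subgroup is $W$-clopen for every $W$. So nA groups are almost nA. The definition is a uniform version of almost zero-dimensionality \cite{OT,DMS}, and the uniformity over $W$ is of the kind found in the quasibounded actions of Megrelishvili \cite{Meg}.

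\begin{theorem}\label{th:A}
Let $G$ be a nA group. If $\Aut(G)$ is Polish, then it is almost nA. It is nA only if $G$ has an invariant countable basis.
\end{theorem}

The full version, Theorem~\ref{th:Afull}, also gives the counterparts of the neighbourhood basis and of the normaliser description in \cite{NS}.

\subsection*{(B) Which groups occur?}

\begin{theorem}\label{th:B}
The following are equivalent for a Polish group $A$.
\begin{enumerate}
\item[(i)] $A$ is almost nA.
\item[(ii)] $A$ is isomorphic to a closed subgroup of $\Aut(G)$, for some nA group $G$ such that $\Aut(G)$ is Polish.
\item[(iii)] There is a centreless procountable group $G$ such that $\Aut(G)$ is Polish and is a topological semidirect product $\Inn(G)\rtimes A$. In particular, $\Out(G)\cong A$.
\end{enumerate}
\end{theorem}

Call a subgroup of a Polish group \emph{nA-Polishable} if it has a nA Polish group topology making the inclusion continuous. We will also show that the groups $\Out(G)$, for $G$ as in (ii), are exactly the quotients of almost nA groups by normal nA-Polishable subgroups.

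To prove (i)$\Rightarrow$(iii) we cannot start from an action of $A$ on a countable structure, as in \cite{PR}, because all such continuous actions may be trivial. Instead, we recover $A$ as the automorphism group of a diagram of Polish Boolean algebras of clopen subsets of $A$. We then encode the diagram in a group, using Boolean powers of finite simple groups \cite{Apps,MR}. Other codings into procountable groups have been used to study their isomorphism relation \cite{GNP,Dai}.

\subsection*{(C) How far from non-Archimedean?}

\begin{theorem}\label{th:C}
Let $G$ range over the nA groups such that $\Aut(G)$ is Polish.
\begin{enumerate}
\item[(i)] $\Aut(G)$ is always totally disconnected and of dimension at most $1$. For some $G$ its dimension is $1$.
\item[(ii)] For some $G$, the group $\Out(G)$ is a nontrivial Polish group without proper open subgroups, and there is no continuous injective homomorphism from $\Aut(G)$ to $S_\infty$.
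\item[(iii)] Some zero-dimensional abelian Polish group is not isomorphic to a closed subgroup of any $\Aut(G)$.
\end{enumerate}
\end{theorem}

By (iii), one cannot replace ``$W$-clopen'' by ``clopen'' in Definition~\ref{def:main}.

We use two standard facts throughout. A Polish group is complete for its two-sided uniformity, and a continuous epimorphism between Polish groups is open \cite[1.2.2 and 1.2.6]{BK}.

\section{Almost non-Archimedean topology on $\Aut(G)$}

The $W$-clopen subsets of a Polish group form a Boolean algebra of clopen sets. This algebra is invariant under right translations, and grows when $W$ shrinks. Let $W^*$ be the intersection of all $W$-clopen sets that contain $W$. Note that $W^*$ shrinks with $W$.

\begin{lemma}\label{lem:equiv}
The following are equivalent for a Polish group $A$, where $O$ and $W$ range over neighbourhoods of $1$.
\begin{enumerate}
\item[(a)] $A$ is almost nA.
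\item[(b)] For each $O$ there is $W$ such that $W^*\sub O$.
\item[(c)] For each $O$ there are $W$ and a countable family of $W$-clopen sets such that, for each $a\notin O$, some set in the family contains $W$ and is disjoint from~$Wa$.
\end{enumerate}
In particular, closed subgroups of almost nA groups are almost nA.
\end{lemma}

\begin{proof}
Clearly each of (a) and (c) implies (b), and (b) passes to closed subgroups.

(b)$\Rightarrow$(a). Let $C$ be $W$-clopen. For $y$ close to $x$, the $W$-clopen set $Cx^{-1}\mathbin{\triangle}Cy^{-1}$ is disjoint from $W$, and hence from $W^*$. So $C$ is $W^*$-clopen. Therefore $W^*$ is an intersection of $W^*$-clopen sets.

(b)$\Rightarrow$(c). Take $W_0$ with $W_0^*\sub O$. By the Lindel\"of property there are countably many $W_0$-clopen sets $C_i\supseteq W_0$ whose intersection is contained in $O$. Take a symmetric $W$ with $W^2\sub W_0$, and let $C_i'=\{x\colon Wx\sub C_i\}$. Since $W^2\sub W_0$, the set $C_i'$ is $W$-clopen and contains $W$. If $a\notin C_i$ then $C_i'\cap Wa=\emptyset$, because $W$ is symmetric.
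\end{proof}

By an \emph{open coset} we mean a left coset of an open subgroup. For open cosets $X\sub Y$ of $G$, let
\[ [X,Y]=\{\alpha\in\Aut(G)\colon \alpha(X)\sub Y\text{ and }\alpha^{-1}(X)\sub Y\}.\]

\begin{theorem}[Full version of Theorem~\ref{th:A}]\label{th:Afull}
Let $G$ be a nA group such that $\Aut(G)$ has some second countable admissible topology.
\begin{enumerate}
\item[(i)] $\Aut(G)$ has a unique admissible Polish topology. It has a neighbourhood basis at the identity whose members are of the form
\begin{equation}\label{eq:basis} [X_1,Y_1]\cap\dots\cap[X_n,Y_n].\tag{$*$}\end{equation}
\item[(ii)] Both $\Aut(G)$ and $\Sigma=G\rtimes\Aut(G)$ are almost nA, and conjugation induces an isomorphism $N_\Sigma(G)/C_\Sigma(G)\cong\Aut(G)$. The subgroup $\Inn(G)$ is nA-Polishable.
\item[(iii)] $\Aut(G)$ is nA if and only if $G$ has an invariant countable basis.
\end{enumerate}
\end{theorem}

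The neighbourhoods in \cite[Th.\ 2.1]{NS} are those in \eqref{eq:basis} with $X_i=Y_i$ a coset of a member of the invariant basis. By (iii), their hypothesis is necessary if one wants to replace $\Sigma$ by $S_\infty$. Part (i) is a completion argument of a familiar kind (compare \cite{Gheysens}). Its purpose here is to supply the basis \eqref{eq:basis}.

\begin{proof}[Proof of Theorem~\ref{th:Afull}(i)]
Let $\sigma$ be a second countable admissible topology. Call $[X,Y]$ \emph{good} if it is a $\sigma$-neighbourhood of the identity. Good sets are symmetric, and their conjugates are good. By admissibility, each open coset $Y$ is the union of the $X$ such that $[X,Y]$ is good, and countably many of these $X$ suffice.

Suppose $[X,Y]$ is good. Take a symmetric $\sigma$-neighbourhood $W$ of the identity with $W^2\sub[X,Y]$, and let $Z=\bigcap_{w\in W}w^{-1}(Y)$. Then $Z$ is an open coset, $X\sub Z\sub Y$, and $W\sub[X,Z]\cap[Z,Y]$. So $[X,Z]$ and $[Z,Y]$ are good, and
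\[([X,Z]\cap[Z,Y])^2\sub[X,Y].\]

Fix a countable $\sigma$-dense subgroup $D$ of $\Aut(G)$, and a countable basis of $G$ consisting of open cosets. By the above there is a countable family $\mathcal N$ of finite intersections of good sets such that
\begin{itemize}
\item each basic coset $Y$ is the union of cosets $X$ with $[X,Y]\in\mathcal N$;
\item $\mathcal N$ is closed under finite intersections and under conjugation by $D$;
\item for each $N\in\mathcal N$ there is $N'\in\mathcal N$ with $N'^2\sub N$.
\end{itemize}
Given $N\in\mathcal N$ and $\beta\in\Aut(G)$, choose $N'\in\mathcal N$ with $N'^3\sub N$, and $\delta\in D$ with $\beta\delta^{-1}\in N'$. Then $\beta(\delta^{-1}N'\delta)\beta^{-1}\sub N$. Hence $\mathcal N$ is a neighbourhood basis at the identity for a group topology $\tau\sub\sigma$. By the first condition the action is $\tau$-continuous at each point $(1,g)$, and hence everywhere. Thus $\tau$ is admissible, and in particular Hausdorff. It is separable and first countable, so it is Polish once we show the following.

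\begin{claim}
Each sequence $(\alpha_n)$ that is Cauchy for the two-sided uniformity of $\tau$ converges.
\end{claim}

Let $U$ be an open subgroup of $G$. Take $N\in\mathcal N$ and an open subgroup $V_0$ with $N(V_0)\sub U$. Take $k$ such that $\alpha_n\in N\alpha_k$ for $n\ge k$, and let $V=\alpha_k^{-1}(V_0)$. Then $\alpha_n(V)\sub U$ for all $n\ge k$. For $g\in G$ and large $m,n$ we have $\alpha_m^{-1}\alpha_n(g)\in gV$, and so $\alpha_n(g)\in\alpha_m(g)U$. The same holds for $g^{-1}$. As $U$ is arbitrary, $\alpha(g)=\lim_n\alpha_n(g)$ exists. The map $\alpha$ is a homomorphism, and it is continuous because $\alpha(V)\sub U$.

Likewise, the $\alpha_n^{-1}$ converge pointwise to a continuous homomorphism $\beta$. For large $n$ we have $\alpha_n^{-1}(g)\in\beta(g)V$, whence $g\in\alpha_n(\beta(g))U=\alpha(\beta(g))U$. So $\alpha\beta=1$, and by symmetry $\beta\alpha=1$. Finally, let $N\in\mathcal N$. For large $m,n$ we have $\alpha_m^{-1}\alpha_n\in N$. Open cosets are closed, so letting $n\to\infty$ yields $\alpha_m^{-1}\alpha\in N$. This proves the claim.

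For uniqueness, suppose $\tau_0,\tau_1$ are admissible and Polish. Both refine the Hausdorff topology of pointwise convergence. So the diagonal is closed for $\tau_0\times\tau_1$, and hence is a Polish group. Its two projections are then homeomorphisms, so $\tau_0=\tau_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Afull}(ii)]
Let $N$ be a neighbourhood of the identity of the form \eqref{eq:basis}. Let $U$ be any open subgroup so small that each $X_i$ and $Y_i$ is a union of left cosets of $U$. Choose a neighbourhood $W\sub N$ of the identity and an open subgroup $V$ with $W(V)\sub U$.

For $g\in G$ and a union $Z$ of left cosets of $U$, the set
\[C(g,Z)=\{\alpha\colon\alpha(g)\in Z\}\]
is $W$-clopen. Indeed, if $\beta$ is close to $\alpha$ then $\beta(g)\in\alpha(g)V$, and so $w\beta(g)\in w\alpha(g)U$ for all $w\in W$. Since
\[[X_i,Y_i]=\bigcap_{g\in X_i}C(g,Y_i)\ \cap\bigcap_{g\notin Y_i}C(g,G\setminus X_i),\]
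we have $W^*\sub N$. So $\Aut(G)$ is almost nA by Lemma~\ref{lem:equiv}.

In $\Sigma$ we have $(u,w)(g,\alpha)=(u\,w(g),w\alpha)$. Hence $U\times\Aut(G)$ is $(U\times W)$-clopen, and so is $G\times C$ for each $W$-clopen $C$. Thus $(U\times W)^*\sub U\times N$, and $\Sigma$ is almost nA.

Conjugation by an element of $V\cap gVg^{-1}$ fixes the open coset $gV$. So, as in \cite[Prop.\ 2.7]{NS}, the natural map $G\to\Aut(G)$ is continuous. Therefore $\Inn(G)$ is an injective continuous image of the nA group $G/Z(G)$. It also follows that conjugation defines a continuous epimorphism from $\Sigma=N_\Sigma(G)$ to $\Aut(G)$. Its kernel is $C_\Sigma(G)$.
\end{proof}

\begin{lemma}\label{lem:nAaction}
Suppose a nA group $K$ acts continuously by automorphisms on a nA group $G$. Then each open subgroup $U$ of $G$ contains an open subgroup whose stabiliser in $K$ is open. In particular, $G\rtimes K$ is nA.
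\end{lemma}

\begin{proof}
Take open subgroups $W\le K$ and $V\le G$ with $W(V)\sub U$. The subgroup $\bigcap_{w\in W}w(U)$ of $U$ is $W$-invariant and contains $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Afull}(iii)]
If $\Aut(G)$ is nA, then by Lemma~\ref{lem:nAaction} the group $G$ has a countable basis of open subgroups each of which has a countable orbit. The union of these orbits is an invariant countable basis. The converse is \cite[Th.\ 2.1]{NS}.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{th:Afull} can fail. Let $G=F^\omega$, where $F$ is a discrete $\FF_2$-vector space of dimension $\aleph_0$. For any admissible topology, there are a neighbourhood $W$ of the identity and $n>0$ such that $W$ maps the $n$-th factor into $\{x\colon x_0=0\}$. The automorphisms that add $T(x_n)$ to $x_0$, for $T\in\End(F)$, form an uncountable subgroup that meets $W$ trivially. So the topology is not second countable.
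\end{remark}

\section{Every almost non-Archimedean group occurs}

This section proves the following, and derives Theorem~\ref{th:B} from it.

\begin{theorem}\label{th:Bfull}
Let $A$ be an almost nA group. There is a procountable group $P$ with a continuous action of $A$ by automorphisms such that the following holds. If $K$ is a normal nA-Polishable subgroup of $A$, taken with its own Polish topology, then $G=P\rtimes K$ is a centreless nA group, $\Aut(G)$ is Polish, and conjugation induces an isomorphism
\[P\rtimes A\cong\Aut(G).\]
In particular, $\Out(G)\cong A/K$.
\end{theorem}

Fix an almost nA group $A$, a countable dense subgroup $D$, and a compatible right-invariant metric on $A$. Let $W_n$ be the open ball of radius $2^{-n}$ around $1$. Then $W_n$ is symmetric, $W_{n+1}^2\sub W_n$, and $W_na$ is the ball of the same radius around $a$.

\subsection{The Boolean algebras $R_n$}

Call a subset of $A$ \emph{$n$-bounded} if it is covered by finitely many open balls of radius strictly less than $2^{-n}$. These sets form an ideal that is invariant under right translations. The ideal is countably generated, since we can take centres in $D$ and rational radii. Because radii can be increased slightly, we have:
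\begin{equation}\label{eq:slack}
\text{if $B$ is $n$-bounded, then so is $BV$ for some neighbourhood $V$ of $1$.}
\end{equation}

Let $\mathcal P_n$ be the power set of $A$ with the following topology: a basic neighbourhood of $C$ consists of the sets that agree with $C$ on a given $n$-bounded set. This is a completely metrisable topological Boolean algebra. Each $a\in A$ acts on it as a topological automorphism via $a\cdot C=Ca^{-1}$. Let $\mathcal Q_n$ consist of the $C\in\mathcal P_n$ for which the map $a\mapsto a\cdot C$ is continuous.

\begin{lemma}\label{lem:Q}
$\mathcal Q_n$ is a closed invariant subalgebra of $\mathcal P_n$ on which $A$ acts continuously. It consists of clopen sets, and contains all the $W_n$-clopen sets.
\end{lemma}

\begin{proof}
Clearly $\mathcal Q_n$ is an invariant subalgebra. Let $B$ and $V$ be as in \eqref{eq:slack}. If $C$ and $C'$ agree on $BV$, then $v\cdot C$ and $v\cdot C'$ agree on $B$ for all $v\in V$. If moreover $C'\in\mathcal Q_n$, then $v\cdot C$, $v\cdot C'$, $C'$ and $C$ all agree on $B$ for $v$ in a neighbourhood of $1$ that does not depend on $C$. This shows that $\mathcal Q_n$ is closed, and that the action is continuous at $(1,C')$, and hence everywhere.

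Each $C\in\mathcal Q_n$ is clopen, since $a\in C$ if and only if $1\in a\cdot C$. If $C$ is $W_n$-clopen and $x\in A$, then $(a\cdot C)\cap W_nx=\{wx\colon w\in W_n,\ wxa\in C\}$ is a locally constant function of $a$. So $C\in\mathcal Q_n$.
\end{proof}

For $n\in\omega$ and $d\in D$, choose a number $m=m(n,d)>n$ such that $d^{-1}W_md\sub W_{n+1}$. We do this so that $m(n,1)=n+1$, and so that $d\mapsto m(n,d)$ is injective for each $n$. The pair $e=(n,m)$ is called an \emph{arrow}. It determines $d$, and we let
\[T_e(C)=dC.\]
If $B$ is $m$-bounded then $d^{-1}B$ is $n$-bounded. So $T_e\colon\mathcal P_n\to\mathcal P_m$ is a continuous homomorphism. It commutes with the action of $A$, and hence maps $\mathcal Q_n$ into $\mathcal Q_m$.

\begin{definition}
Let $\mathcal C$ be the union of the countable families obtained from Lemma~\ref{lem:equiv}(c) for $O=W_0,W_1,\dots$. By recursion on $m$, let $R_m$ be the least closed $A$-invariant subalgebra of $\mathcal Q_m$ that contains the $W_m$-clopen members of $\mathcal C$, as well as $T_e(R_n)$ for each arrow $e=(n,m)$.
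\end{definition}

By induction and Lemma~\ref{lem:Q}, each $R_m$ is separable, and hence Polish. The arrows $(n,n+1)$ show that $R_0\sub R_1\sub\cdots$. By the choice of $\mathcal C$ and invariance under right translations, we have the following separation property.

\begin{fact}\label{fact:sep}
For each neighbourhood $O$ of $1$ there is $k$ such that, whenever $ab^{-1}\notin O$, some $C\in R_k$ contains $W_kb$ and is disjoint from $W_ka$.
\end{fact}

\subsection{Recovering $A$ from the algebras}

\begin{prop}\label{prop:rigid}
For each $n$ let $\phi_n$ be a topological automorphism of $R_n$. Suppose that $\phi_mT_e=T_e\phi_n$ for each arrow $e=(n,m)$. Then there is $a\in A$ such that $\phi_n(C)=a\cdot C$ for all $n$ and all $C\in R_n$.
\end{prop}

\begin{proof}
The union of the $\phi_n$ is an automorphism $\phi$ of the Boolean algebra $R=\bigcup_nR_n$, and it commutes with left translations by elements of $D$. Consider the ultrafilter $\mathcal F=\{C\in R\colon 1\in\phi(C)\}$. For $d\in D$ and $C\in R$ we have
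\begin{equation}\label{eq:F} d\in\phi(C)\iff d^{-1}C\in\mathcal F.\end{equation}
We will show that $\mathcal F$ is given by a point of $A$.

\begin{claim}\label{cl:an}
For each $n$ there is $a_n\in A$ such that every set in $\mathcal F\cap R_n$ meets $W_na_n$.
\end{claim}

Since $\phi_n$ is continuous at $\emptyset$, there is a finite $F\sub A$ such that every set in $\mathcal F\cap R_n$ meets $W_nF$. Suppose that for each $x\in F$ some $C_x\in\mathcal F\cap R_n$ is disjoint from $W_nx$. Then $\bigcap_{x\in F}C_x$ is in $\mathcal F\cap R_n$ and is disjoint from $W_nF$, a contradiction. This proves the claim.

Let $b_n$ be the elements obtained in the same way from $\phi^{-1}$. Thus $\phi(C)$ meets $W_nb_n$ whenever $1\in C\in R_n$.

\begin{claim}
The sequence $(a_n)$ converges.
\end{claim}

Let $O$ and $k$ be as in Fact~\ref{fact:sep}. Suppose that $j,n\ge k$ and $a_ja_n^{-1}\notin O$. Some $C\in R_k$ contains $W_ka_n$ and is disjoint from $W_ka_j$. By Claim~\ref{cl:an}, neither $C$ nor its complement is in $\mathcal F$, which is impossible. As $O$ is arbitrary, $a_ja_n^{-1}\to1$ as $j,n\to\infty$.

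Keep $O$ and $k$, and let $m=k+2$. By what we have just shown, there is $n_0$ such that $b_ma_j\in W_mb_ma_n$ for all $j,n\ge n_0$. We assert that $b_ma_n\in O$ for each $n\ge n_0$. Otherwise, some $C\in R_k$ contains $1$ and is disjoint from $W_kb_ma_n$. The set $\phi(C)\cap W_mb_m$ is nonempty and open, so it contains some $d\in D$. By \eqref{eq:F}, $d^{-1}C\in\mathcal F$. Take $j\ge n_0$ so large that $d^{-1}C\in R_j$ and $dW_jd^{-1}\sub W_m$. By Claim~\ref{cl:an}, $C$ meets
\[dW_ja_j\sub W_mda_j\sub W_m^2b_ma_j\sub W_m^3b_ma_n\sub W_kb_ma_n,\]
contrary to its choice. It follows that $a_n^{-1}a_j\in O^{-1}O$ for $j,n\ge n_0$. So $(a_n)$ is Cauchy for the two-sided uniformity, which proves the claim.

Let $a=\lim_na_n$. If $a\in C\in R$, then for large $n$ the complement of $C$ lies in $R_n$ and is disjoint from $W_na_n$; so $C\in\mathcal F$. Hence $\mathcal F=\{C\in R\colon a\in C\}$. By \eqref{eq:F}, the clopen sets $\phi(C)$ and $Ca^{-1}$ agree on $D$. So they are equal.
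\end{proof}

\subsection{The group $P$}

Let $V_n=\FF_2^{2n+6}$ with a nondegenerate alternating form, and let $L_n=\Sp(V_n)$. The groups $L_n$ are nonabelian simple, pairwise non-isomorphic, and have only inner automorphisms \cite[Section 3.5]{Wilson}. We need three further properties.
\begin{enumerate}
\item[(L1)] $L_n$ spans $\End(V_n)$. For, if $t$ is the transvection $x\mapsto x+\langle x,w\rangle w$ and $g\in L_n$, then $gt-g$ is the map $x\mapsto\langle x,w\rangle g(w)$. Every map of rank one has this form, since $L_n$ is transitive on the nonzero vectors.
\item[(L2)] There is $z_n\in L_n$ such that $1-z_n$ is invertible. Take a block diagonal matrix whose blocks are elements of order $3$ in $\Sp_2(\FF_2)$.
\item[(L3)] $L_n$ has an element of order $n+3$, which permutes these blocks cyclically.
\end{enumerate}

For a finite set $X$, the \emph{Boolean power} $X[R_n]$ is the set of functions $A\to X$ whose fibres lie in $R_n$. It is a Polish space, as a closed subset of $R_n^X$. We identify the elements of $X$ with constant functions. A continuous homomorphism $T\colon R_n\to R_m$ induces a continuous map $X[R_n]\to X[R_m]$, also denoted $T$, by applying $T$ to the fibres. These maps respect all operations that are defined pointwise.

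\begin{definition}
Let $H_n=L_n[R_n]$ and $H=\prod_nH_n$. For each arrow $e=(n,m)$ let $M_e=(V_n\otimes V_m)[R_m]$. An element $h=(h_k)_{k\in\omega}$ of $H$ acts on $M_e$ by
\[h\cdot v=(T_e(h_n)\otimes h_m)\,v,\]
evaluated pointwise. Let $M=\prod_eM_e$ and $P=M\rtimes H$.
\end{definition}

The group $P$ is Polish. Since the $T_e$ commute with the action of $A$, the group $A$ acts continuously by automorphisms on $P$, coordinate by coordinate.

\begin{lemma}
$P$ is procountable.
\end{lemma}

\begin{proof}
Suppose we are given $r$ and an $n$-bounded set $B_n$ for each $n\le r$. Working downwards from $r$, enlarge these sets so that $d^{-1}B_m\sub B_n$ whenever $m=m(n,d)\le r$. Let $H'$ consist of the $h$ such that $h_n$ is trivial on $B_n$ for all $n\le r$. Let $M'$ consist of the $v$ such that $v_e$ vanishes on $B_m$ for all arrows $e=(n,m)$ with $m\le r$. Then $H'$ is normal in $H$, the subgroup $M'$ is $H$-invariant, and $H'$ acts trivially on $M/M'$. So $M'H'$ is an open normal subgroup of $P$. Such subgroups form a neighbourhood basis at $1$.
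\end{proof}

For $f\in H_n$ let $\supp f=\{x\colon f(x)\ne1\}\in R_n$. For $s\in L_n$ and $C\in R_n$, let $s_C\in H_n$ take the value $s$ on $C$ and $1$ elsewhere. The algebraic content of the next lemma is known; see \cite{Apps,MR}. We include a proof in order to keep track of the topology.

\begin{lemma}\label{lem:H}\mbox{}
\begin{enumerate}
\item[(a)] Each nontrivial normal subgroup of $H_n$ contains a copy of $L_n$.
\item[(b)] Up to an inner automorphism, each $\theta\in\Aut(H)$ has the form $(h_n)\mapsto(\phi_n(h_n))$ for topological automorphisms $\phi_n$ of the $R_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each finite partition of $A$ into $r$ nonempty members of $R_n$ yields a subgroup $L_n^r$ of $H_n$, and $H_n$ is the directed union of these subgroups. The normal subgroups of $L_n^r$ are the subproducts. Hence the normal closure of $f$ in $H_n$ is
\begin{equation}\label{eq:ncl}\{g\in H_n\colon\supp g\sub\supp f\}.\end{equation}
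This gives (a). It also follows that $H_k$ does not map onto $L_n$ for $k\neq n$, since no $L_k^r$ does.

(b) A continuous epimorphism $H\to L_n$ sends each $H_k$ to a normal subgroup. So it is trivial on $H_k$ for $k\ne n$, and hence on $\prod_{k\ne n}H_k$. The evaluations $h\mapsto h_n(x)$ are such epimorphisms. Thus $\prod_{k\neq n}H_k$ is the intersection of the kernels of all of them. Therefore $\theta$ preserves this subgroup, and also its centraliser $H_n$.

By \eqref{eq:ncl}, there is an order automorphism $\phi_n$ of $R_n$ such that $\supp\theta(f)=\phi_n(\supp f)$ for all $f\in H_n$. It is a Boolean automorphism. It is continuous because $\phi_n(C)=\supp\theta(s_C)$ for a fixed $s\ne1$, and the same applies to its inverse.

The automorphism $\theta'=\theta\phi_n^{-1}$ of $H_n$ preserves supports. Applying this to $fs^{-1}$ for $s\in L_n$, we see that $\theta'(f)(x)=\theta_x(f(x))$, where $\theta_x(s)=\theta'(s)(x)$. Each $\theta_x$ is an injective endomorphism of $L_n$, and so is conjugation by a unique $g_n(x)\in L_n$. The value $g_n(x)$ is determined by the values at $x$ of the finitely many functions $\theta'(s)$. So $g_n\in H_n$. Thus $\theta(h)=(g_n\phi_n(h_n)g_n^{-1})_{n}$ for $h$ in any one factor, and by continuity for all $h\in H$.
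\end{proof}

\subsection{The automorphisms of $P$}

Let $K$ be a normal nA-Polishable subgroup of $A$, possibly trivial, and let $G=P\rtimes K$.

\begin{lemma}\label{lem:char}\mbox{}
\begin{enumerate}
\item[(a)] The centraliser of $P$ in $P\rtimes A$ is trivial.
\item[(b)] Each element of $\Aut(G)$ preserves $M$ and $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in H$ and $1\neq a\in A$. By Fact~\ref{fact:sep} there are $k$ and $C\in R_k$ with $1\in C$ and $a\notin C$, so that $a\cdot C\ne C$. Conjugation by $ha$ takes an element of $H_n$ with support $C$ to one with support $a\cdot C$. Hence
\begin{equation}\label{eq:move}\text{$ha$ centralises only finitely many of the $H_n$.}\end{equation}
As the $H_n$ are centreless, no nontrivial element of $H\rtimes A$ centralises all of them.

(a) By the last sentence, the centraliser of $P$ is contained in $M$. By (L2), no nonzero element of $M$ is fixed by $H$.

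(b) Let $N$ be a normal subgroup of $G/M=H\rtimes K$. If $N$ does not centralise $H_n$, then $N\cap H_n\supseteq[N,H_n]$ is nontrivial, so $N$ contains a copy of $L_n$ by Lemma~\ref{lem:H}(a). Hence $N$ is nonabelian unless it is trivial. So $M$ is the largest abelian normal subgroup of $G$.

If $N\not\sub H$, then $N$ has infinite exponent by \eqref{eq:move} and (L3). Each $H_n$ has finite exponent. So $P/M=H$ is the closed subgroup of $G/M$ generated by its normal subgroups of finite exponent.
\end{proof}

\begin{prop}\label{prop:AutP}
Each $\theta\in\Aut(P)$ is conjugation by an element of $P\rtimes A$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:char}(b) for trivial $K$, the map $\theta$ preserves $M$ and induces an automorphism $\bar\theta$ of $H$. After composing with an inner automorphism, we may assume by Lemma~\ref{lem:H}(b) that $\bar\theta$ is given by topological automorphisms $\phi_n$ of the $R_n$. Since $M$ is abelian,
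\[\theta(h\cdot v)=\bar\theta(h)\cdot\theta(v)\qquad(h\in H,\ v\in M).\]

\begin{claim}
For each arrow $e=(n,m)$, the map $\theta$ acts on $M_e$ as $\phi_m$, and $\phi_mT_e=T_e\phi_n$.
\end{claim}

Any other arrow $e'$ has an endpoint $k\notin\{n,m\}$, and $z_k\in H_k$ fixes no nonzero element of $M_{e'}$. So $M_e$ is the set of elements of $M$ fixed by all the $H_k$ with $k\notin\{n,m\}$. Hence $\theta(M_e)=M_e$.

Let $\psi$ be the additive bijection $\phi_m^{-1}\theta$ of $M_e$, and let $T'=\phi_m^{-1}T_e\phi_n$. For $f\in H_n$, $g\in H_m$ and $v\in M_e$ we have
\begin{equation}\label{eq:psi}\psi\big((T_e(f)\otimes g)v\big)=(T'(f)\otimes g)\,\psi(v).\end{equation}
If $f$ is a constant $s$, then $T_e(f)=T'(f)=s$. So $\psi$ commutes with the ring $\Lambda$ of operators generated by the $s\otimes g$, for $s\in L_n$ and $g\in H_m$.

View $R_m$ as the Boolean ring of indicator functions $1_C$, so that $M_e$ is a free $R_m$-module of finite rank. By (L1), $\Lambda$ contains the ring $\End(V_n\otimes V_m)$ of constant operators. For $C\in R_m$ and $1\ne t\in L_m$, it also contains
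\[1\otimes t_C-1\otimes 1=1_C\,(1\otimes(t-1)).\]
The ring of constant operators is simple, so $\Lambda$ contains multiplication by $1_C$. Thus $\psi$ is $R_m$-linear and commutes with all matrix units. It is therefore multiplication by a unit of $R_m$. The only unit of a Boolean ring is $1$, so $\psi$ is the identity.

Now \eqref{eq:psi} yields $T_e(f)=T'(f)$ for all $f\in H_n$. Taking supports, we obtain $T_e=T'$ on $R_n$. This proves the claim.

By Proposition~\ref{prop:rigid}, all the $\phi_n$ are induced by a single $a\in A$. After composing $\theta$ with the action of $a^{-1}$, we may assume that $\theta$ is the identity on $M$ and on $P/M$. So $\theta(h)=c(h)h$ for $h\in H$, where $c\colon H\to M$ satisfies $c(hh')=c(h)+h\cdot c(h')$.

For $e=(n,m)$ let $c_e$ be the component of $c$ in $M_e$. By (L2) there is $v_e\in M_e$ with $c_e(z_n)=v_e-z_n\cdot v_e$. Conjugation by $v=(v_e)_e$ sends $h$ to $(v-h\cdot v)h$. Composing with its inverse, we may assume that $c_e(z_n)=0$ for every arrow $e=(n,m)$.

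Suppose that $z\in\{z_n,z_m\}$, that $c_e(z)=0$, and that $h$ commutes with $z$. Then
\[c_e(h)=c_e(hz)=c_e(zh)=z\cdot c_e(h),\]
so $c_e(h)=0$ by (L2). For $z=z_n$ this shows that $c_e$ vanishes on $\prod_{k\ne n}H_k$, and in particular at $z_m$. For $z=z_m$ it then shows that $c_e$ vanishes on $H_n$. So $c=0$, and $\theta$ is the identity.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:Bfull} and~\ref{th:B}}

\begin{proof}[Proof of Theorem~\ref{th:Bfull}]
The group $G=P\rtimes K$ is nA by Lemma~\ref{lem:nAaction}, and centreless by Lemma~\ref{lem:char}(a). Write $E=P\rtimes A$.

We first recall why the conjugation action of $A$ on $K$ is continuous. It is Borel by the Lusin--Suslin theorem. So each element of $A$ acts continuously \cite[9.10]{Kechris}, and for each $k\in K$ the map $a\mapsto aka^{-1}$ is continuous on some comeagre set $Z\sub A$. If $a_n\to a$, choose $b$ such that $ba$ and all the $ba_n$ lie in $Z$. Applying $b^{-1}$, we obtain $a_nka_n^{-1}\to aka^{-1}$ in $K$. So the action is separately continuous, and hence continuous \cite[9.14]{Kechris}.

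The topology of $G$ is induced by the inclusion $G\to E$ and the projection $G\to K$. So $E$ acts continuously on $G$ by conjugation. The resulting homomorphism $E\to\Aut(G)$ is injective by Lemma~\ref{lem:char}(a).

To see that it is onto, let $\theta\in\Aut(G)$. By Lemma~\ref{lem:char}(b) and Proposition~\ref{prop:AutP}, after composing with an element of $E$ we may assume that $\theta$ is the identity on $P$. For each $g\in G$, the elements $g$ and $\theta(g)$ then act on $P$ in the same way. So they are equal by Lemma~\ref{lem:char}(a).

Thus the topology of $E$ is the admissible Polish topology on $\Aut(G)$. The subgroup $\Inn(G)$ corresponds to $P\rtimes K$, whence $\Out(G)\cong A/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
For (i)$\Rightarrow$(iii), apply Theorem~\ref{th:Bfull} with trivial $K$. The implication (iii)$\Rightarrow$(ii) is immediate, and (ii)$\Rightarrow$(i) follows from Theorem~\ref{th:Afull}(ii) and Lemma~\ref{lem:equiv}.
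\end{proof}

The description of the groups $\Out(G)$ given after Theorem~\ref{th:B} follows from Theorems~\ref{th:Afull}(ii) and~\ref{th:Bfull}.

\section{Dimension and open subgroups}

We prove the three parts of Theorem~\ref{th:C}. By Theorem~\ref{th:B}, they reduce to statements about almost nA groups.

\subsection{The dimension of $\Aut(G)$}

A separable metrisable space is \emph{almost zero-dimensional} if each point has a basis of neighbourhoods that are intersections of clopen sets. Such a space is totally disconnected. It has dimension at most $1$ by a theorem of Oversteegen and Tymchatyn \cite{OT}; see \cite{DMS} for this form of the definition.

\begin{proof}[Proof of Theorem~\ref{th:C}(i)]
Almost nA groups are almost zero-dimensional, so the first statement follows from Theorem~\ref{th:A}.

Let $A_0$ be the summable ideal: the Polish group, under symmetric difference, of the sets $X\sub\omega$ for which the norm $\sum_{n\in X}1/(n+1)$ is finite. The sets disjoint from $\{0,\dots,n\}$ form an open subgroup $U_n$. Each closed ball $W$ around $\emptyset$ equals $\bigcap_nWU_n$, so $A_0$ is almost nA. Each ball generates an unbounded subgroup, so $A_0$ is not nA. By van Dantzig's theorem it is therefore not locally compact.

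Dijkstra and van Mill \cite{DM} showed that a Polishable $F_\sigma$ ideal with its Polish topology is either locally compact, or homeomorphic to complete Erd\H os space, which has dimension $1$. So $A_0$ has dimension $1$. By Theorem~\ref{th:B} it embeds into some $\Aut(G)$.
\end{proof}

\subsection{Two subgroups of the reals}

Totally disconnected Polish groups without proper open subgroups were constructed by Stevens \cite{Stevens}; see also \cite{GLM}. We use subgroups of $\RR$ of the type studied by Aaronson and Nadkarni \cite{AN}. Let $\|x\|$ be the distance from $x$ to $\ZZ$, and define
\begin{align*}
\nu_1(x)&=|x|+\textstyle\sum_{n\ge1}\|n!\,x\|, & A_1&=\{x\in\RR\colon\nu_1(x)<\infty\},\\
\nu(x)&=\max\big(|x|,\ \textstyle\sup_{n\ge1}\|n!\,x\|\big), & B&=\{x\in\RR\colon\|n!\,x\|\to0\}.
\end{align*}

\begin{lemma}\label{lem:reals}
$(A_1,\nu_1)$ and $(B,\nu)$ are Polish groups in which $\QQ$ is dense and $1/N!\to0$. Both are Lebesgue null subsets of $\RR$.
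\end{lemma}

\begin{proof}
A Cauchy sequence for either norm converges in $\RR$. As in the proofs for $\ell^1$ and $c_0$, its limit lies in the group and the convergence is in norm.

Given $x$, let $q$ be a multiple of $1/N!$ nearest to $x$, and let $y=x-q$. Then $|y|=\|N!\,x\|/N!$, and $\|n!\,y\|=\|n!\,x\|$ for $n>N$. Since $\sum_{n=1}^Nn!\le2\,N!$, we obtain
\[\nu_1(y)\le3\sum_{n\ge N}\|n!\,x\|\quad\text{and}\quad\nu(y)\le\sup_{n\ge N}\|n!\,x\|.\]
So $\QQ$ is dense in both groups. Also $\nu(1/N!)\le\nu_1(1/N!)\le3/N$.

Since $\int_0^1\|n!\,x\|\,dx=1/4$, dominated convergence shows that $B\ne\RR$. A proper Borel subgroup of $\RR$ is null by Steinhaus' theorem, and $A_1\sub B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}(ii)]
An open subgroup of $A_1$ contains $1/N!$ for all large $N$. So it contains $\QQ$, and equals $A_1$.

We show that $A_1$ is almost nA. Let $W$ be a closed ball around $0$. As $\nu_1$ is lower semicontinuous on $\RR$, the set $W$ is compact in $\RR$. If $t\in\RR\setminus A_1$ and $x\in A_1$, then $t$ has positive Euclidean distance from $W+x$. Hence $A_1\cap(-\infty,t)$ is $W$-clopen. Since $\RR\setminus A_1$ is dense, each point of $A_1\setminus W$ lies in an interval that is disjoint from $W$ and has its endpoints outside $A_1$. So $W$ is an intersection of $W$-clopen sets.

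Take $G$ as in Theorem~\ref{th:B}(iii) for $A_1$. Then $\Out(G)\cong A_1$, and each continuous homomorphism $\Aut(G)\to S_\infty$ is trivial on the copy of $A_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}(iii)]
Let $A_2$ be the group of sequences $(x_k)_{k\ge1}$ in $B$ with $\nu(x_k)/k\to0$. It is Polish for the norm $\max_k\nu(x_k)/k$. For $x\in B$ the supremum in the definition of $\nu(x)$ is attained, so $\nu(x)\in B$. Hence the norm of $A_2$ takes its values in the null set $\bigcup_kB/k$. Balls whose radius is outside this set are clopen, so $A_2$ is zero-dimensional.

Let $W$ be any neighbourhood of $0$ in $A_2$, and let $u_k$ be the $k$-th unit vector. Since $\nu(q)\le1$ for rational $q\in[0,1]$, there is $k$ such that $qu_k\in W$ for all these $q$. Suppose that $C$ is $W$-clopen and $x\in C$. As $u_k/N!\to0$, for large $N$ we have
\[x+\frac{j}{N!}u_k\in C\iff x+\frac{j+1}{N!}u_k\in C\qquad(0\le j<N!).\]
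So $x+u_k\in C$. It follows that $W^*$ contains $ku_k$, which has norm $1$. By Lemma~\ref{lem:equiv}, $A_2$ is not almost nA. Now apply Theorem~\ref{th:B}.
\end{proof}

\begin{remark}
The ambient group $\Sigma$ in Theorem~\ref{th:Afull} depends on $G$. We do not know whether a single almost nA group can serve for all $G$, as $S_\infty$ does for the groups with an invariant countable basis. We also do not know whether there is a universal almost nA group.
\end{remark}

\end{document}
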